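\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Inelastic Collapse of Four Particles]{The Two Thresholds for the Inelastic Collapse\\ of Four Particles on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identical particles on a line, colliding with a restitution coefficient $r<1$, may undergo infinitely many collisions in finite time. This is called inelastic collapse. In this paper, we determine when it occurs for four particles, the first case in which the order of the collisions is not forced. Collapse occurs for a set of initial data of positive measure if, and only if, $r\le 3-2\sqrt2$. It occurs for some initial datum if, and only if, $r\le r_*$, where $r_*\approx0.1917$ is an explicit algebraic number. Between the two thresholds, all collapsing motions follow one periodic order of collisions and lie in a set of codimension two. No periodicity or self-similarity is assumed.
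\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

In 1989, Shida and Kawai \cite{SK} described the formation of clusters by particles that collide inelastically on a line. It was soon understood that finitely many such particles can collide infinitely often in a bounded time interval \cite{BM,MY}. This \textit{inelastic collapse} is a basic obstruction to defining, and to simulating, the dynamics of a granular gas. The first question about it is for which restitution coefficients $r$ a given number of particles can collapse.

For three particles the critical value is $7-4\sqrt3$ (see \cite{CGM,MY}). In that case the two adjacent pairs must collide alternately, so the problem concerns the powers of a single matrix. From four particles on, the order of the collisions depends on the initial datum and need not be periodic.

In \cite{BM}, Bernu and Mazighi analyzed one particular order of collisions. For four free particles, their formula gives the value $3-2\sqrt2\approx0.1716$. In \cite{BC}, Benedetto and Caglioti studied a large number $N$ of particles. Asymptotically, they excluded collapse for $N(1-r)<2\ln2$ and constructed it for $N(1-r)>2\pi$. A geometric construction was given by Chazelle et al.\ in \cite{CKZ}.

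The four-particle system was examined in detail by Cipra et al.\ in \cite{CDKK}. They found periodic orders of collisions giving stable collapse in certain windows of the parameter, the highest of which ends at $3-2\sqrt2$. They also found unstable collapse beyond this value, up to $r\approx0.1917$. More recently, in \cite{DH}, Dolmaire and H\"ubner-Rosenau realized an asymmetric periodic order and reduced the dynamics to a two-dimensional map, whose simulations suggest that quasi-periodic orders occur as well.

The analysis of a prescribed order of collisions gives only lower bounds for the critical values of $r$. To our knowledge, neither the critical value for the existence of collapse nor the one for collapse with positive probability had been determined for four particles. Here we obtain both, by an argument that treats all orders of collisions at once. We first fix the model and the terminology.

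\subsection{Inelastic particle systems}

Let $0<r<1$ and $h=(1+r)/2$. Consider four identical point particles with positions $x_1\le x_2\le x_3\le x_4$ and velocities $v_1,\dots,v_4$. They move freely until two neighbors meet, and then the velocities of this pair become
\begin{equation}\label{law}
v_i'=v_i-h(v_i-v_{i+1}),\qquad v_{i+1}'=v_{i+1}+h(v_i-v_{i+1}).
\end{equation}
We label the pairs $(1,2)$, $(2,3)$, $(3,4)$ by the letters $a$, $b$, $c$. The \textbf{gaps} and the \textbf{approach speeds} are
\begin{align*}
g&=(g_a,g_b,g_c)=(x_2-x_1,\;x_3-x_2,\;x_4-x_3),\\
p&=(p_a,p_b,p_c)=(v_1-v_2,\;v_2-v_3,\;v_3-v_4).
\end{align*}
Between collisions, $\dot g=-p$ and $\dot p=0$. At a collision of the pair $e\in\{a,b,c\}$, the vector $p$ is replaced by $M_ep$, where
\begin{equation}\label{matrices}
\begin{aligned}
M_ap&=(-rp_a,\;p_b+hp_a,\;p_c),\\
M_bp&=(p_a+hp_b,\;-rp_b,\;p_c+hp_b),\\
M_cp&=(p_a,\;p_b+hp_c,\;-rp_c).
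\end{aligned}
\end{equation}
These linear maps are invertible. Since $M_a$ and $M_c$ commute, simultaneous collisions of $a$ and $c$ cause no ambiguity, and we list them in either order. If two adjacent gaps vanish together, then \eqref{law} does not determine the outcome. We call this a \textbf{triple contact} and stop the motion there. Initial data $(g,p)$ are taken at time $0$ in $\Omega=(0,\infty)^3\times\R^3$, which is endowed with the Lebesgue measure.

\subsection{Itineraries and collapse}

\begin{definition}
The \textbf{itinerary} of a motion is the finite or infinite word in $a,b,c$ that lists its collisions in order. The motion \textbf{collapses} if its itinerary is infinite and its collision times are bounded. Their limit is the \textbf{collapse time}. We denote by $\C_r\subset\Omega$ the set of initial data of collapsing motions.
\end{definition}

The two thresholds are best expressed through the parameter
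\[
\kappa=\frac{(1-r)^2}{4r},
\]
which decreases from $+\infty$ to $0$ as $r$ runs over $(0,1)$. The value $\kappa=1$ corresponds to
\[
r_0=3-2\sqrt2\approx0.1716.
\]
The polynomial $17\kappa^3-9\kappa^2+27\kappa-27$ is strictly increasing, and its real root $\kappa_*\approx0.8523$ lies in $(0,1)$. This root corresponds to
\[
r_*=1+2\kappa_*-2\sqrt{\kappa_*(1+\kappa_*)}\approx0.1917.
\]

\subsection{Main results}

Our first result shows that the value of Bernu and Mazighi is the exact threshold for collapse with positive probability. The conclusion holds for every $r\le r_0$, including the values between the stability windows of \cite{CDKK}, and on an explicit region of the phase space.

\begin{mtheorem}\label{thmA}
The set $\C_r$ has positive measure if, and only if, $r\le r_0$. For these values of $r$, every motion with $v_1>v_2>v_3>v_4$ at time $0$ either ends in a triple contact, which happens for a null set of data, or collapses no later than $\max\{g_a/p_a,\,g_b/p_b,\,g_c/p_c\}$.
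\end{mtheorem}

The second result gives the threshold for the existence of collapse. Collapse up to $r\approx0.1917$ goes back to \cite{CDKK}. The new point is that no itinerary, periodic or not, goes further.

\begin{mtheorem}\label{thmB}
The set $\C_r$ is nonempty if, and only if, $r\le r_*$. For $r>r_*$, the number of collisions of any motion is bounded by a constant depending only on $r$.
\end{mtheorem}

Between the thresholds, collapse is rigid.

\begin{mtheorem}\label{thmC}
Let $r_0<r\le r_*$. After its first letter $b$, every infinite itinerary is $(abcb)^\infty$ or $(cbab)^\infty$. Moreover, $\C_r$ is contained in a union of eight linear subspaces of codimension two of $\R^6$.
\end{mtheorem}

The proofs rest on the linear form $W=p_a+p_c+(h/r)p_b$, observed at the collisions of the middle pair. For $r\le r_0$, it stays positive along every itinerary issued from a suitable cone. For $r>r_0$, two quotients built from $W$ force the itinerary to end as soon as both outer pairs collide between two consecutive collisions of the middle one.

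\subsection{Structure of the paper}

Section \ref{method} relates motions to admissible words and computes the return maps associated with the middle pair. Section \ref{charac} contains the core of the argument, Theorems \ref{below} and \ref{above}, which describe the admissible words on the two sides of $r_0$. In Section \ref{collapse}, we study the alternating itinerary and prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. We close, in Section \ref{more}, with an estimate valid for any number of particles.

\section{Method of Admissible Words}\label{method}

In this section we replace the motion by a problem about products of the matrices \eqref{matrices}. Such products are used in \cite{BM,CDKK}, and the fact that gaps and speeds are transformed by the same matrices underlies the reduction in \cite{DH}. The resulting problem is an instance of the relaxation method of Motzkin and Schoenberg \cite{MS}, with a free choice of the violated inequality at each step.

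\subsection{Admissible Words}

\begin{definition}
Given $z\in\R^3$ and a finite or infinite word $e_1e_2\cdots$, set $z^0=z$ and $z^j=M_{e_j}z^{j-1}$. The word is \textbf{admissible} for $z$ if $(z^{j-1})_{e_j}>0$ for every $j$.
\end{definition}

Only approaching particles collide, so the itinerary of a motion is admissible for its initial vector $p$. The next lemma takes the collision times into account. It relies on the following consequence of \eqref{matrices}:
\begin{equation}\label{fixed}
g_e=0\quad\Longrightarrow\quad M_eg=g.
\end{equation}

\begin{lemma}\label{horizon}
Let $(g,p)\in\Omega$ and $T>0$. The word formed by the collisions in $[0,T)$ is admissible for $\xi=Tp-g$. If this word is finite and there is no triple contact in $[0,T)$, then it carries $\xi$ to a vector with no positive coordinate.
\end{lemma}

\begin{proof}
The vector $\xi(t)=(T-t)p(t)-g(t)$ is constant between collisions. Just before a collision of the pair $e$ at a time $t<T$, we have $\xi_e=(T-t)p_e>0$. By \eqref{fixed}, this collision replaces $\xi$ by $M_e\xi$. Under the additional hypotheses, the final vector is $\lim_{t\to T^-}\xi(t)=-g(T)$.
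\end{proof}

\begin{lemma}\label{triple}
The data whose motion ends in a triple contact form a null set.
\end{lemma}

\begin{proof}
In the same way, $q=g(t)+tp(t)$ is constant between collisions and is replaced by $M_eq$ at a collision. So, after a given finite itinerary, $(q,p)$ is an invertible linear function of the initial datum. A triple contact at time $t$ means that $q_b=tp_b$ and $q_e=tp_e$ for some $e\in\{a,c\}$, whence $q_bp_e=q_ep_b$. The data in question thus lie in countably many quadric hypersurfaces.
\end{proof}

Conversely, an admissible word comes from a motion whenever its collision times are correctly ordered.

\begin{lemma}\label{realize}
Let $p,q\in\R^3$, and let $e_1e_2\cdots$ be admissible for $p$ and contain each letter infinitely often. Assume that the sequence
\[
t_j=\frac{(q^{j-1})_{e_j}}{(p^{j-1})_{e_j}}
\]
is strictly increasing and bounded. Then $\C_r\ne\emptyset$.
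\end{lemma}

\begin{proof}
Define $g(t)=q^j-tp^j$ for $t\in[t_j,t_{j+1}]$. The coordinate $e_j$ of $q^{j-1}-t_jp^{j-1}$ vanishes. Hence, by \eqref{fixed}, $g$ is continuous and $g_{e_j}(t_j)=0$.

Let $i<j$ be two consecutive occurrences of a letter $e$. Each letter between them adds a nonnegative quantity to $p_e$, so $g_e$ is concave on $[t_i,t_j]$. It vanishes at both ends and its initial slope is positive. Therefore $g_e>0$ on $(t_i,t_j)$. Once all three letters have appeared, $g$ is thus a motion without triple contacts whose collision times are the $t_j$. It remains to move the origin of time to an instant between two of these collisions.
\end{proof}

\subsection{Return Maps}

After a letter $e$ of an admissible word, the coordinate $e$ is negative, and only a letter adjacent to $e$ can make it positive again. Consequently, $bb$ does not occur, and a segment without $b$ contains at most one $a$ and at most one $c$. So an admissible word consists of a possible initial $b$, a sequence of the words
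\[
ab,\qquad cb,\qquad acb,\qquad cab,
\]
and, if it is finite, a tail of at most two letters different from $b$. We call the first two of these words \textbf{simple returns} and the last two \textbf{full returns}.

Set
\[
R=\frac1r>1,\qquad K=\frac{h^2}{r}=1+\kappa>1,\qquad \delta=2-K=1-\kappa.
\]
Notice that $\delta>0$ if, and only if, $r>r_0$. If $z$ is the vector obtained after $n$ returns, we describe it by the \textbf{state}
\[
u=-R^n\,\frac hr\,z_b,\qquad
(P,Q)=\begin{cases}R^n(z_a,z_c),&n\text{ even},\\ R^n(z_c,z_a),&n\text{ odd},\end{cases}
\qquad W=P+Q-u.
\]
Right after a letter $b$ we have $u>0$. A simple return is of \textbf{type} $P$ or $Q$ according to the name carried by its outer pair. The names are exchanged at each return, so in a string of simple returns of the same type the words $ab$ and $cb$ alternate.

\begin{lemma}\label{returns}
Denote by primes the state after a return.
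\begin{enumerate}[i)]
\item A full return is admissible if, and only if, $P,Q,u'>0$. It is given by $u'=K(P+Q)-u$, $P'=u'-Q$, $Q'=u'-P$. Equivalently,
\begin{equation}\label{full}
W'=W-\delta(P+Q),\qquad P'=P+W',\qquad Q'=Q+W'.
\end{equation}
\item A return of type $P$ is admissible if, and only if, $P,u'>0$. It is given by
\begin{equation}\label{S}
u'=KP-u,\qquad P'=u'+RQ,\qquad Q'=u'-P.
\end{equation}
Equivalently,
\begin{equation}\label{simple}
W'=W-\delta P+(R-1)Q,\qquad P'=P+W',\qquad Q'=W-\delta P-Q.
\end{equation}
\item After two consecutive returns of type $P$, the state satisfies
\begin{equation}\label{double}
\begin{aligned}
W''&=R(W-\delta P)-\delta P',&\qquad P''&=P'+W'',\\
Q''&=RQ-\delta P',& u''&=(1-\delta)P'+RQ.
\end{aligned}
\end{equation}
\end{enumerate}
The formulas for type $Q$ are obtained by exchanging $P$ and $Q$.
\end{lemma}

\begin{proof}
By symmetry and linearity, we may take $z=(P,-ru/h,Q)$. Then
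\[
M_az=\Big(-rP,\ \frac rh(KP-u),\ Q\Big),
\]
which gives the admissibility condition in (ii). With $u'=KP-u$,
\[
R\,M_bM_az=\Big(u'-P,\ -\frac rh u',\ u'+RQ\Big).
\]
Exchanging the names of the outer coordinates, we get \eqref{S}. The computation of $M_bM_cM_az$ is the same. Substituting $u=P+Q-W$ and $K=2-\delta$ yields \eqref{full} and \eqref{simple}.

Finally, \eqref{simple} shows that $W'-Q'=RQ$. Thus $Q''=W'-\delta P'-Q'=RQ-\delta P'$. The remaining identities follow from $W''=Q''+RQ'$ and $u''=P'+Q''$.
\end{proof}

\section{Characterization of Admissible Words}\label{charac}

The sign of $\delta$ separates two opposite behaviors. For $\delta\le0$, a word issued from the positive orthant can always be continued, however its letters have been chosen.

\begin{theorem}\label{below}
Let $r\le r_0$ and $z\in(0,\infty)^3$. Every finite word admissible for $z$ carries $z$ to a vector having a positive coordinate.
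\end{theorem}

\begin{proof}
Let $\mathcal G$ be the cone defined by $P>0$, $Q>0$, $W>0$. It contains $z$. It also contains $M_bz$, whose outer coordinates are positive and for which $W=z_a+z_c+hz_b$. Removing an initial $b$ if necessary, we may assume that the word starts from a state in $\mathcal G$ and consists of returns followed by a tail.

We claim that $W>0$ after each return. Since $\delta\le0$, it follows from \eqref{full} that a full return preserves $\mathcal G$. Consider a simple return from $\mathcal G$, say of type $P$. By \eqref{simple}, $W'>0$ and $P'>0$. If $Q'>0$, the new state is in $\mathcal G$. If $Q'\le0$, the next return, when there is one, can only be of type $P$. Then \eqref{double} gives $W''>0$, $P''>0$ and $Q''>0$, so the state is back in $\mathcal G$. The claim follows by induction.

Now suppose that the final vector has no positive coordinate, and let $(u,P,Q)$ be the state before the tail. The letters $a$ and $c$ do not affect each other's coordinates. So the tail consists exactly of those outer letters whose coordinates are positive. The final middle coordinate is then a positive multiple of
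\[
K\big(\max\{P,0\}+\max\{Q,0\}\big)-u\ \ge\ P+Q-u=W>0,
\]
which is a contradiction.
\end{proof}

For $\delta>0$, a single full return is enough to make the word finite.

\begin{theorem}\label{above}
Let $r>r_0$. Consider an admissible word and the returns that follow its first letter $b$.
\begin{enumerate}[i)]
\item Two consecutive simple returns have the same type.
\item If some return is full, then the word is finite.
\item At most $4+3/\delta$ returns are full.
\end{enumerate}
In particular, after its first $b$, an infinite admissible word is $(abcb)^\infty$ or $(cbab)^\infty$.
\end{theorem}

\begin{proof}
Here $0<\delta<1$, and all the states under consideration have $u>0$. If a return of type $P$ were followed by one of type $Q$, then \eqref{S} would give
\[
u''=KQ'-u'=-\delta KP-(K-1)u<0,
\]
which is not admissible. This proves (i).

For the other items, we first group the returns into blocks. Put
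\[
X=P-W,\qquad Y=Q-W,
\]
and let $\mathcal D$ be the set of states with $X>0$ and $Y>0$. By \eqref{full}, any full return gives $X'=P$ and $Y'=Q$, so it ends in $\mathcal D$. A return of type $P$ starting in $\mathcal D$ gives
\begin{equation}\label{Qneg}
Q'=-(Y+\delta P)<0.
\end{equation}
Hence the next return, if any, is again of type $P$, and after it
\begin{equation}\label{XY}
X''=P'>0,\qquad Y''=-RQ'=R(Y+\delta P)>0.
\end{equation}
Therefore, the returns after the first full one split into \textbf{blocks}, apart from at most one last return. Each block is either a full return or two simple returns of the same type, and it begins and ends in $\mathcal D$. By symmetry, we only discuss simple returns of type $P$. We follow the blocks according to the sign of $W$.

\smallskip
\textit{Blocks starting with $W>0$.} Set $m=\min\{X,Y\}$ and $\rho=W/m$. Observe that $P>m$ and $Q>m$. We claim that, if $W$ is still positive at the end of the block, then $\rho$ has decreased by more than $\delta$.

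For a full return, $m'=m+W$ and $W'<W-\delta m$. Hence
\begin{equation}\label{rho}
\rho'<\rho-\delta\qquad\text{and}\qquad\rho'<1.
\end{equation}
For two returns of type $P$, the inequality $W''>0$ and \eqref{double} imply $W-\delta P>0$. From \eqref{simple} and \eqref{XY},
\[
X''=P+(R-1)Q+(W-\delta P)>Rm,\qquad Y''>Rm.
\]
Also, $W''<R(W-\delta P)<R(W-\delta m)$. So $\rho''<\rho-\delta$, and the claim is proved. It follows that only finitely many consecutive blocks start with $W>0$.

\smallskip
\textit{Blocks starting with $W\le0$.} Set $\theta=-W/u\ge0$. We claim that $\theta<1$ at the beginning of the block, and that the block increases $\theta$ by more than $\delta/2$. Notice that $\theta<1$ is equivalent to $P+Q>0$.

For a full return, $0<P+Q=u+W\le u$. By \eqref{full}, $W'<0$ and $u'=P+Q+W'<P+Q$. Thus
\[
\theta'>\frac{-W+\delta(P+Q)}{P+Q}\ge\theta+\delta.
\]
For two returns of type $P$, equations \eqref{S} and \eqref{Qneg} give
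\[
0<u'=P+Q'<P-Y.
\]
Since $u=P+Y$, we obtain $P>u/2$. If $Q<0$, then $P'=u'+RQ>0$ yields $Q>RQ>-u'>-P$. So $P+Q>0$ in every case. Moreover, by \eqref{double},
\[
0<u''<P'+RQ=u'+2RQ<R(u'+2Q)<R(P-Y+2Q)=R(u+2W)\le Ru,
\]
while $-W''>R(-W+\delta P)$. Therefore
\[
\theta''>\frac{-W+\delta P}{u}>\theta+\frac\delta2,
\]
as claimed. In particular, $W$ never becomes positive again, and at most $1+2/\delta$ blocks start with $W\le0$.

\smallskip
The two cases together prove (ii). For (iii), consider the second full return. After it, either $W\le0$, or $\rho<1$ by \eqref{rho}. So at most $1+1/\delta$ later blocks start with $W>0$, and the number of full returns is at most $2+(1+1/\delta)+(1+2/\delta)$.
\end{proof}

\section{Collapsing Motions}\label{collapse}

By Theorem \ref{above}, the only itinerary left to study for $r>r_0$ is the alternating one. It is governed by the powers of the linear map $S:(u,P,Q)\mapsto(u',P',Q')$ in \eqref{S}.

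\subsection{Description of the alternating return map}

The characteristic polynomial of $S$ is
\[
\chi(\lambda)=\lambda^3-\kappa\lambda^2-\kappa R\lambda+R.
\]
For $\lambda\ne0,-1$, define
\[
z(\lambda)=\Big(\frac{K}{\lambda+1},\ 1,\ \frac{K}{\lambda+1}-\frac1\lambda\Big).
\]
A direct substitution in \eqref{S} gives
\begin{equation}\label{eigen}
Sz(\lambda)=\lambda z(\lambda)-\frac{\chi(\lambda)}{\lambda(\lambda+1)}\,(0,1,0).
\end{equation}
Since $\chi(0)=R$ and $\chi(-1)=K(R-1)$ do not vanish, $z(\lambda)$ is an eigenvector for each root $\lambda$ of $\chi$.

\begin{lemma}\label{spectrum}
The polynomial $\chi$ has exactly one negative root $\lambda_0$, which is simple. The other two roots are positive and distinct if $r<r_*$, positive and equal if $r=r_*$, and nonreal if $r>r_*$. If $r_0<r\le r_*$, then the positive roots are smaller than $|\lambda_0|$.
\end{lemma}

\begin{proof}
The first assertion follows from Descartes' rule of signs. Using $r+R=4\kappa+2$, we find that the discriminant of $\chi$ is
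\[
R^2\big(\kappa^4+4\kappa^3(r+R)+18\kappa^2-27\big)=R^2(\kappa+1)(17\kappa^3-9\kappa^2+27\kappa-27).
\]
It has the sign of $\kappa-\kappa_*$, which proves the second assertion.

Now let $\kappa<1$ and let $\lambda$ be a positive root. Write
\[
\chi(\lambda)=(\lambda-\kappa)(\lambda^2-\kappa R)+R(1-\kappa^2).
\]
If $\kappa\lambda^2\ge R$, both terms would be positive. Hence $\kappa\lambda^2<R$, and
\[
\chi(-\lambda)=\chi(\lambda)+\chi(-\lambda)=2(R-\kappa\lambda^2)>0.
\]
Since $\chi$ tends to $-\infty$ at $-\infty$, we conclude that $\lambda_0<-\lambda$.
\end{proof}

\subsection{Existence of collapse}

For $r<r_*$, the construction below is the usual self-similar one (compare \cite{CDKK}). We include it for completeness, together with the case $r=r_*$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that $r\le r_*$. We apply Lemma \ref{realize} to the word $(abcb)^\infty$, specifying $p$ and $q$ by their states. Write $P_n(p)$ and $u_n(p)$ for the corresponding coordinates of $S^np$. By Lemma \ref{returns}, the word is admissible for $p$ when $P_n(p)>0$ and $u_{n+1}(p)>0$ for all $n\ge0$. The times of the two collisions in the return number $n$ are
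\[
s_n=\frac{P_n(q)}{P_n(p)},\qquad \tilde s_n=\frac{u_{n+1}(q)}{u_{n+1}(p)}.
\]

If $r<r_*$, let $\lambda_1>\lambda_2$ be the positive roots, and take $p=z(\lambda_1)$ and $q=-z(\lambda_2)$. The word is admissible for $p$, and
\[
s_n=-\Big(\frac{\lambda_2}{\lambda_1}\Big)^n,\qquad
\tilde s_n=s_n\,\frac{\lambda_2(\lambda_1+1)}{\lambda_1(\lambda_2+1)}.
\]
The last fraction lies strictly between $\lambda_2/\lambda_1$ and $1$, so $s_n<\tilde s_n<s_{n+1}<0$.

If $r=r_*$, let $\lambda$ be the double root and set $y=(dz/d\lambda)(\lambda)$. Differentiating \eqref{eigen}, we get $Sy=\lambda y+z(\lambda)$. Take $p=y+z(\lambda)$ and $q=-z(\lambda)$. Then
\[
P_n(p)=\lambda^n\Big(1+\frac n\lambda\Big)>0,\qquad
u_{n+1}(p)=\frac{K\lambda^{n+1}}{\lambda+1}\Big(1+\frac{n+1}\lambda-\frac1{\lambda+1}\Big)>0.
\]
The numbers $-1/s_n$ and $-1/\tilde s_n$ are the two expressions in parentheses. Hence, again, $s_n<\tilde s_n<s_{n+1}<0$. In both cases $\C_r\neq\emptyset$.

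\smallskip
Suppose now that $r>r_*$. Consider the decreasing sequence of closed convex cones
\[
\K_n=\{z:\ u_j(z)\ge0\text{ and }P_j(z)\ge0\text{ for }0\le j\le n\},
\]
and let $\K$ be their intersection. It satisfies $S\K\subset\K$. It contains no line, because $u=P=P'=0$ implies $Q=0$ in \eqref{S}. If $\K\ne\{0\}$, then the invertible map $S$ induces a continuous self-map of a compact convex base of $\K$. Brouwer's theorem then provides a positive eigenvalue of $S$, contrary to Lemma \ref{spectrum}. So $\K=\{0\}$ and, by compactness of the unit sphere, $\K_n=\{0\}$ for some $n=n(r)$.

Consequently, after its first $b$, an admissible word cannot contain $n+1$ consecutive simple returns of the same type. By items (i) and (iii) of Theorem \ref{above}, its length is bounded in terms of $r$. This applies, in particular, to all itineraries.
\end{proof}

\subsection{Collapse between the two thresholds}

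\begin{proof}[Proof of Theorem \ref{thmC}]
The assertion on itineraries is contained in Theorem \ref{above}. The letters before the first $b$ act as one of the four maps $I$, $M_a$, $M_c$, $M_aM_c$, and the returns after it are all of type $P$ or all of type $Q$. So the infinite admissible words fall into eight classes. Fix one of them, with returns of type $P$, say.

Let $\zeta\in\R^3$, and let $\hat\zeta$ be the state obtained from $\zeta$ after the first $b$. Write
\[
\hat\zeta=\ell(\zeta)\,z(\lambda_0)+\eta,
\]
where $\eta$ belongs to the invariant plane of $S$ associated with the positive roots. Here $\ell$ is a nonzero linear form that depends only on the class. By Lemma \ref{spectrum},
\[
P_n(\hat\zeta)=\ell(\zeta)\lambda_0^n+o(|\lambda_0|^n).
\]
If the word is admissible for $\zeta$, all these numbers are positive. As $\lambda_0<0$, this forces $\ell(\zeta)=0$.

Let $(g,p)\in\C_r$ have its itinerary in this class, and let $T$ exceed the collapse time. The itinerary is admissible for $p$ and, by Lemma \ref{horizon}, for $Tp-g$. Therefore $\ell(p)=\ell(g)=0$, and these equations define a subspace of codimension two.
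\end{proof}

\subsection{Collapse with positive probability}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $r>r_0$, the set $\C_r$ is null by Theorems \ref{thmB} and \ref{thmC}.

Let $r\le r_0$, and consider a datum with $p\in(0,\infty)^3$ whose motion does not end in a triple contact. For any $T>\max_e g_e/p_e$, the vector $\xi=Tp-g$ belongs to $(0,\infty)^3$. If there were finitely many collisions in $[0,T)$, Lemma \ref{horizon} would give a finite admissible word carrying $\xi$ to a vector with no positive coordinate. This contradicts Theorem \ref{below}. Hence the motion collapses, and its collapse time is at most $\max_e g_e/p_e$. By Lemma \ref{triple}, this applies to almost every datum in the open set $(0,\infty)^3\times(0,\infty)^3$.
\end{proof}

\subsection{Systems having more than four particles}\label{more}

The decomposition into returns is specific to four particles, and we do not determine the thresholds for $N\ge5$. Admissibility alone still gives the following estimate, which replaces the asymptotic constant $2\ln2$ of \cite{BC} by $2$.

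\begin{prop}
If $N(1-r)<2$, then every motion of $N$ identical particles obeying \eqref{law} has finitely many collisions.
\end{prop}

\begin{proof}
Suppose that there are infinitely many collisions. A collision with approach speed $s$ increases $\sum_i iv_i$ by $hs$, and the velocities remain in their initial range. So the sum of all the approach speeds is finite, and the velocities converge.

Take a maximal string of consecutive pairs each of which collides infinitely often. It involves $n\le N$ particles, which after some instant $t_0$ collide only among themselves. Their limit velocities coincide, and we may take this common value to be $0$. Their total momentum after $t_0$ is then zero. Let $L>0$ be the value at $t_0$ of $\sum|v_i|$ over these particles, and let $\Sigma$ be the sum of the approach speeds of their later collisions.

A collision exchanges two velocities and then alters each of them by $(1-h)s$. So it lowers $\sum|v_i|$ by at most $(1-r)s$, and hence $L\le(1-r)\Sigma$. On the other hand, fix one of the $n-1$ gaps of the string. The momentum of the particles of the string on its left is at most $L/2$ at $t_0$, drops by $hs$ at each collision in this gap, and tends to $0$. Summing over the gaps, $h\Sigma\le(n-1)L/2$. The two inequalities give $1+r\le(n-1)(1-r)$, that is, $n(1-r)\ge2$.
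\end{proof}

\end{document}
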